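\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}_{RO}}
\newcommand{\BARO}{\textsf{BARO}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ones}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title{Tight Bounds for Knapsack Secretary with Bursty Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Bursty Adversary plus Random Order} model of Kesselheim and Molinaro, $n$ items arrive in random order, except that an adversary controls some time steps inside $\Gamma$ windows of length $\ell$. Let $\e=\Gamma\ell/n$. For a knapsack of size $k$ and items of size at most 1, they obtained the competitive ratio $1-O(\e\ln\frac1\e)$, provided that $\ell=\frac{n\ln k}{k}$ and that $\Gamma\ge\sqrt k$ is known.

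We show that for all $\Gamma$ and $\ell$, and $n\ge16k$, the best ratio is
\[
1-\Theta\Big(\min\Big\{1,\ \e+\frac{\Gamma}{k}+\frac1{\sqrt k}\Big\}\Big).
\]
The algorithm knows neither $\Gamma$ nor $\ell$. We also find the leading constant when the first term dominates and $n/k\to\infty$: the best ratio is then $1-(1+o(1))\e$. This covers the entire range of the earlier theorem. The algorithm releases its budget at a fixed rate and lets each item overdraw by an amount learned from one sample per block of time steps.
\end{abstract}

\section{Introduction}

In the \emph{Knapsack Secretary} problem, items with values and with sizes in $[0,1]$ arrive one by one, and each must be accepted or rejected on arrival, subject to a capacity $k$. If the order is uniformly random, the best competitive ratio is $1-\Theta(1/\sqrt k)$~\cite{Kle,KRTV}. The algorithms achieving it learn from the past what a good item looks like, and a short run of unusual items can mislead them for the rest of the sequence.

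Kesselheim and Molinaro~\cite{KM} proposed a model in which such runs are allowed, and designed an algorithm that tolerates them. Their guarantee loses a logarithmic factor more than the fraction of corrupted time, concerns one window length, and requires the number of bursts as input. They asked which parameters admit ratios close to 1, and which admit constant ratios. We answer both questions.

\subsection{The Bursty Adversary plus Random Order (\BARO) model}

The adversary splits the time steps $[n]$ into sets $Adv$ and $RO$, unknown to the algorithm. It fixes the items for $RO$, which arrive at those times in uniformly random order. The items at times in $Adv$ are arbitrary, and may depend on the algorithm's behavior and on the whole random order, including its future. An algorithm is \emph{$\alpha$-competitive} if its expected value is at least $\alpha\OPT$, where $\OPT$ is the fractional optimum over the random-order items.

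In~\cite{KM}, $[n]$ is partitioned into windows of length $\ell$, and $Adv$ is covered by $\Gamma$ of them. Our algorithms need less. Call an instance \emph{$(\Gamma,\e)$-bursty} if $Adv$ is covered by $\Gamma$ arbitrary intervals of total length at most $\e n$. A \BARO{} instance is $(\Gamma,\e)$-bursty with $\e=\Gamma\ell/n$.

\subsection{Our Results}

The main theorem of~\cite{KM} gives the ratio $1-O(\e\ln\frac1\e)$ for $\ell=\frac{n\ln k}k$ and $\Gamma\ge\sqrt k$. We prove the following. All constants hidden in $O(\cdot)$ are absolute.

\begin{theorem}\label{thm:main}
For every $\sigma\in(0,\frac18]$ there is an algorithm, knowing only $n$ and $k$, whose competitive ratio on $(\Gamma,\e)$-bursty instances is at least
\[
1-\e-O\Big(\sigma\e+\frac\Gamma k+\frac1{\sqrt{\sigma k}}\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $k\ge1$ be an integer, $n\ge16k$, $\ell\mid n$, $1\le\Gamma\le n/\ell$ and $\e=\Gamma\ell/n$. Suppose an algorithm is $(1-\delta)$-competitive in the \BARO{} model. Even if it knows $\Gamma$ and $\ell$, and all sizes are 1,
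\begin{enumerate}
\item[(a)] $\delta\ge(1-3\sqrt{k/n})\,\e$;
\item[(b)] $\delta\ge\min\{\Gamma,k\}/(11k)$ and $1-\delta\le2k/\Gamma$;
\item[(c)] $\delta=\Omega(1/\sqrt k)$.
\end{enumerate}
\end{theorem}

Part (c) is the bound of Kleinberg~\cite{Kle}. Taking $\sigma=\frac18$ shows that the optimal loss $\delta$ is $\Theta(\min\{1,\e+\Gamma/k+1/\sqrt k\})$, and that a single algorithm attains it for all $\Gamma$ and $\ell$.

Smaller $\sigma$ gives the leading constant. In the range of~\cite{KM} we have $\Gamma/k=\e/\ln k$ and $\e\ge\ln k/\sqrt k$. There $\sigma=1/\ln k$ gives loss $(1+O(1/\sqrt{\ln k}))\,\e$, matching (a) as $n/k\to\infty$. For example, if 90\% of the windows are adversarial, the best ratio tends to $0.1$. If $\e$ is known, $\sigma=\min\{\frac18,(\e^2k)^{-1/3}\}$ gives the ratio
\begin{equation}\label{eq:tuned}
1-\e-O\big(\Gamma/k+(\e/k)^{1/3}+1/\sqrt k\big)
\end{equation}
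for all parameters. The loss is thus $(1+o(1))\e$ whenever $\e\gg\Gamma/k+1/\sqrt k$.

The analysis in~\cite{KM} counts only the value of accepted random-order items. The logarithmic factor can be removed for this stricter objective too.

\begin{theorem}\label{thm:ro}
There is an algorithm, knowing only $n$ and $k$, whose expected value from the times in $RO$ alone is at least $\big(1-O(\e+\frac{\Gamma\ln k}k+\frac1{\sqrt k})\big)\OPT$ on $(\Gamma,\e)$-bursty instances.
\end{theorem}

For $\ell\ge\frac{n\ln k}k$ this ratio is $1-O(\e+1/\sqrt k)$, and the loss is again of optimal order. Finally, Theorem~\ref{thm:lower} shows that for $n/k\to\infty$ a constant ratio requires $1-\e=\Omega(1)$ and $\Gamma=O(k)$. These conditions suffice.

\begin{theorem}\label{thm:const}
For all $\e_0<1$ and $C\ge1$ there are $c>0$ and an algorithm that is $c$-competitive whenever $k\ge2$, $\e\le\e_0$ and $\Gamma\le Ck$.
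\end{theorem}

\paragraph{Pacing with Rank-Dependent Overdrafts.}
The algorithm of~\cite{KM} protects itself at time $t$ by scaling down its budget by a $\Theta(\e n/t)$ fraction. Summing over $t$ produces the logarithm. We instead release budget at a constant rate, and use the past only to decide how far ahead of this schedule an item may take us. We call this allowance the item's \emph{height}. An error in the heights then shifts the total spending once, and does not distort the rate of spending at every later step.

Heights are learned from at most one item per block of about $n/k$ steps, so a corrupted block has bounded influence. We do not limit how much is accepted during a burst. When spending exceeds the height of some item, only better items are accepted, and their value makes up for what we reject later. We prove this through deterministic invariants, which hold whatever the adversary knows. Probability enters only through the uncorrupted blocks.

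\subsection{Related Work}

We know of no earlier improvement of the guarantee of~\cite{KM} in the \BARO{} model. We use their notions of weighted rank and free time, with small changes.

The closest other work concerns the Byzantine secretary model of Bradac et al.~\cite{BGSZ}, where adversarial items need not be bursty. They obtain a $(1-\delta)$-approximation for $k\ge\mathrm{poly}(\delta^{-1}\log n)$, against a benchmark that omits the most valuable random item. Three of their ideas reappear here: dense adversarial items can pay for the items they displace; heavy and light classes of items need separate arguments; and one valuable item can be hidden in a rapidly increasing sequence. The last underlies our lower bound.

Argue et al.~\cite{AGMS} treat packing programs in that model. With an $\e$ fraction of adversarial items they get the ratio $1-\e-O(\delta)$, given a rough estimate of the optimum, an optimum that is spread over many items, and budgets $\Omega(\delta^{-4}\log\log n)$ for constantly many constraints. Ghuge et al.~\cite{GSW} give near-optimal algorithms with outliers for large budgets. Steering consumption toward a target rate is standard in dual methods; see Balseiro et al.~\cite{BLM}, who also allow corruptions. Our bounds make no assumption on the values, keep the full benchmark, and do not depend on $n$.

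\section{\BARO{} Knapsack: model and algorithm}

\paragraph{Model.}
The item at time $t$ has value $V_t\ge0$ and size $W_t\in[0,1]$. We assume $k\le n$, since otherwise everything fits. Items of size 0 can be taken for free, so we regard their value and density as 0. An item is \textbf{better} than another if its density (value over size) is higher. Ties are broken by independent uniform tags; we view the tags of the random-order items as attached to those items and condition on them.

Let $n'=|RO|$. Number the random-order items $1,\dots,n'$ from best to worst, with sizes $w_i$ and densities $\rho_i$. For $t\in RO$, let $I_t$ be the item arriving at time $t$.

\paragraph{Algorithm.}
Set
\[
L=\Big\lfloor\frac nk\Big\rfloor,\qquad \beta=\frac{kL}n\in\Big(\frac12,1\Big],\qquad m=\Big\lfloor\frac{k-1}\beta\Big\rfloor-1 .
\]
Split the first $mL$ steps into $m$ \emph{blocks} of length $L$; later items are rejected. Define
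\[
\pi(r)=1-(1-rk/n)^L,\qquad q=\pi(1),\qquad s_j=\frac{m+1-j}m .
\]
At each time $t$, draw $U_t$ uniformly from $(0,1]$ and \emph{mark} the item if $U_t\le W_t$. The \emph{witness} of a block is its best marked item, if it has any. Marks are unrelated to acceptance.

For an item $x$, let $N_j(x)$ be the number of blocks among $1,\dots,j-1$ whose witness is at least as good as $x$. The \emph{height} of $x$ in block $j$ is
\[
h_j(x)=\sigma s_j\big(q(j-1)-N_j(x)\big).
\]
Better items have heights at least as large. The algorithm is the following rule.
\begin{quote}
Accept an item $x$ arriving in block $j$ if and only if the total size accepted so far is at most $\beta j+h_j(x)$.
\end{quote}
The solution is feasible, because $h_j(x)\le\sigma(m+1-j)$ gives $\beta j+h_j(x)\le\beta(m+1)\le k-1$.

For intuition, $q$ is roughly the probability that a block contains a marked item of the optimal solution. So an item on the margin of that solution has height near 0, better items may overdraw, and worse ones are taken only when spending lags. The factor $s_j$ withdraws all overdrafts by the end.

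Let $A_i$ be the total size of accepted items, adversarial or not, that are at least as good as the random-order item $i$. Put $\Delta=\sigma\e k+\Gamma+\sqrt{k/\sigma}$.

\begin{theorem}[Total size]\label{thm:size}
For every $i\in[n']$,
\[
\E A_i\ge\big(1-\e-O(\Delta/k)\big)\min\Big\{k,\sum_{i'\le i}w_{i'}\Big\}.
\]
\end{theorem}

\paragraph{Roadmap of the analysis.}
Section~\ref{sec:heights} describes how heights and spending evolve. Section~\ref{sec:heavy} bounds $\E A_i$ with an additive error, which suffices when items $1,\dots,i$ fill a constant fraction of the knapsack. Section~\ref{sec:light} gives a multiplicative error for shorter prefixes. Section~\ref{sec:wrap} combines the two, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Theorems~\ref{thm:ro} and~\ref{thm:const} are proved in the appendix.

We assume $(1-\e)k\ge C_0\Delta$ for a large constant $C_0$, since otherwise Theorem~\ref{thm:size} is trivial. In particular $k$ is large.

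\section{Controlling heights via weighted rank}\label{sec:heights}

\begin{definition}[Free blocks and weighted rank]
Fix $\Gamma$ intervals covering $Adv$. A block is \emph{free} if it meets none of them. Let $F$ be the number of free blocks and $B=m-F$. The \emph{weighted rank} of item $i$ is $r_i=\frac n{kn'}\sum_{i'\le i}w_{i'}$, and $r_0=0$.
\end{definition}

An interval of length $z$ meets at most $z/L+2$ blocks, and $k-3\le\beta m\le k$. Hence
\begin{equation}\label{eq:free}
\beta B\le\e k+2\Gamma,\qquad \beta F\ge(1-\e)k-2\Gamma-3 .
\end{equation}
In particular $F\ge C_0\Delta/2$. The ranks are scaled so that the expected size of items $1,\dots,i$ in a free block is $\beta r_i$. Since $n'\ge FL$, we have $r_i-r_{i-1}\le2/F$. Also, $k/n\le1/L$ gives
\begin{equation}\label{eq:slope}
\tfrac16\le\beta/e\le\pi'(r)\le\beta\qquad\text{for }r\in[0,1].
\end{equation}

For a set $\cF$ of free blocks, let $N_\cF(i)$ count those whose witness is at least as good as $i$. The next lemma is proved in Appendix~\ref{app:count}.

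\begin{lemma}[Witness counts]\label{lem:count}
Let $r_i\le2$ and let $\cF$ be a set of $f$ free blocks. Then $N_\cF(i)$ is a sum of $f$ negatively associated indicators, each with mean $\pi(r_i)\pm O(1/F)$. In particular $\Var N_\cF(i)\le f/4$. This remains true conditioned on the value of $I_t$, for any $t\in RO$ outside the blocks of $\cF$.
\end{lemma}

By \eqref{eq:slope}, for $i'\le i$ with $r_i\le1$, with or without such conditioning,
\begin{equation}\label{eq:gap}
\E[N_\cF(i)-N_\cF(i')]\ge\frac{f(r_i-r_{i'})}6-O(1),\qquad \Var[N_\cF(i)-N_\cF(i')]\le f .
\end{equation}

Until Section~\ref{sec:wrap}, fix an item $i$ with $\lambda:=r_i\le1$. Call an item \emph{good} if it is at least as good as $i$. For a block $j$ we write
\begin{itemize}
\item $a_j$ for the size of the good items accepted in it, so that $A_i=\sum_ja_j$;
\item $G_j$ for the size of all good items in it, so that $\E G_j=\beta\lambda$ if $j$ is free;
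\item $H_j$ for the indicator that it has a good witness;
\item $y_j=h_j(i)$ for the height of $i$.
\end{itemize}
Let $S_j$ be the size accepted in blocks $1,\dots,j$. We track the spending in excess of what $i$ is allowed, at the start and at the end of block $j$:
\[
Z_j=S_{j-1}-\beta j-y_j,\qquad Z_j^+=S_j-\beta j-y_j .
\]
Then $Z_1=-\beta$ and $Z_{j+1}=Z_j^+-d_j$, where the \emph{drain} is
\begin{equation}\label{eq:drain}
d_j=\beta+y_{j+1}-y_j=\beta+\sigma s_{j+1}(q-H_j)-\frac\sigma m\big(q(j-1)-N_j(i)\big).
\end{equation}
In every scenario $|d_j-\beta|\le\sigma(s_{j+1}+\frac{j-1}m)\le\sigma$, and so
\begin{equation}\label{eq:drainbd}
3\beta/4\le d_j\le2 .
\end{equation}

\begin{lemma}[One block]\label{lem:block}
The following hold in every scenario.
\begin{enumerate}
\item[(a)] If an item of height at least $y_j+g$ is rejected in block $j$, then $Z_j^+>g$.
\item[(b)] Let $p\ge0$. If the items of block $j$ that are not good and have height above $y_j-p$ have total size at most $b$, then $Z_j^+\le\max\{Z_j,1-p\}+a_j+b$. For $p=0$ one can take $b=0$.
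\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) restates the acceptance rule. For (b), consider the last item accepted in the block that has height at most $y_j-p$. Just after it is accepted, the excess is at most $1-p$. If there is no such item, start from $Z_j$. Everything accepted afterwards is counted in $a_j$ or in $b$. Finally, an item that is not good has height at most $y_j$.
\end{proof}

\section{Lower bounding the size obtained from long prefixes}\label{sec:heavy}

\begin{theorem}[Additive bound]\label{thm:heavy}
$\E A_i\ge\beta\lambda F-\sigma B-O(\sqrt{k/\sigma})$.
\end{theorem}

We compare the algorithm with a queue that has a finite buffer and is fed only by free blocks. Let $j(f)$ be the $f$-th free block, and let $\bar\pi$ be the common mean of the $H_{j(f)}$. Define a buffer size, an idealized drain, and a net arrival by
\[
g_f=\sqrt{\frac{\sigma f(F+1-f)}m},\qquad
\tilde d_f=\beta\lambda+\sigma s_{j(f)+1}(\bar\pi-H_{j(f)}),\qquad
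\xi_f=G_{j(f)}-\tilde d_f .
\]
Note that $\E\xi_f=0$, that $g_f^2\le\sigma f$, and that
\begin{equation}\label{eq:sumg}
\sum_{f\le F}1/g_f=O(\sqrt{k/\sigma}).
\end{equation}
The queue starts at $Q_1=0$ and evolves as $Q_{f+1}=\min\{g_f,(Q_f+\xi_f)^+\}$. There are three sources of loss:
\begin{itemize}
\item the \emph{overflow} $\omega_f=(Q_f+\xi_f-g_f)^+$;
\item the \emph{missing drain} $\eta_f=(\tilde d_f-d_{j(f)})^+$;
\item the size $x_f$ of the \emph{low} items in block $j(f)$, meaning the good items of height less than $y_{j(f)}+g_f+3$.
\end{itemize}

\begin{lemma}\label{lem:path}
In every scenario, $A_i\ge\sum_fc_f$, where $c_f=G_{j(f)}-\omega_f-\eta_f-x_f$.
\end{lemma}

\begin{proof}
At the start of block $j$, suppose $f-1$ free blocks have passed. Put $Q=Q_f$ and $K=\sum_{v<j}a_v-\sum_{f'<f}c_{f'}$. We show by induction that
\[
K\ge\max\{0,\ Z_j-1-Q\}.
\]
This holds for $j=1$, and for $j=m+1$ it proves the lemma. Assume it for $j$, and let $K',Q'$ be the values for $j+1$. Lemma~\ref{lem:block}(b) with $p=0$ gives $Z_j^+\le K+1+Q+a_j$.

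If $j$ is not free, then $K'=K+a_j$ and $Q'=Q$, and the claim follows from $d_j\ge0$.

If $j=j(f)$, then $K'=K+a_j-c_f$ and $d_j\ge\tilde d_f-\eta_f$. Therefore
\[
Z_{j+1}\le K+1+Q+a_j-\tilde d_f+\eta_f=K'+1+(Q+\xi_f-\omega_f)-x_f\le K'+1+Q'.
\]
It remains to check $K'\ge0$. If every good item of the block that is not low is accepted, then $a_j\ge G_j-x_f\ge c_f$, so $K'\ge K\ge0$. Otherwise $Z_j^+>g_f+3$ by Lemma~\ref{lem:block}(a). Then $Z_{j+1}>g_f+1\ge Q'+1$ by \eqref{eq:drainbd}, and the last display gives $K'>0$.
\end{proof}

Since $\sum_f\E G_{j(f)}=\beta\lambda F$, Theorem~\ref{thm:heavy} follows from the next three lemmas.

\begin{lemma}[Control of overflow]
$\sum_f\E\omega_f=O(\sqrt{k/\sigma})$.
\end{lemma}

\begin{proof}
We use the usual quadratic drift argument for queues. The variable $\xi_f$ is a non-decreasing function of the variables $W_t\ones(I_t\le i)$ and $-U_t$ of block $j(f)$. Also, $Q_f$ is non-decreasing in $\xi_1,\dots,\xi_{f-1}$. Negative association (Appendix~\ref{app:ineq}) thus gives $\E[Q_f\xi_f]\le0$. It also gives $\Var G_{j(f)}\le\E G_{j(f)}\le1$, whence $\E\xi_f^2\le3$.

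In every scenario $Q_{f+1}^2\le(Q_f+\xi_f)^2-2g_f\omega_f$. Hence
\[
2g_f\,\E\omega_f\le\E Q_f^2-\E Q_{f+1}^2+3 .
\]
Divide by $g_f$, sum by parts, and use $Q_f\le g_{f-1}$:
\[
2\sum_f\E\omega_f\le\sum_{f\ge2}\frac{g_{f-1}}{g_f}(g_{f-1}-g_f)^++3\sum_f\frac1{g_f}.
\]
The sequence $g_f$ is unimodal and at most $\sqrt{\sigma m}$, and $g_{f-1}/g_f\le\sqrt2$. So the first sum is $O(\sqrt k)$, and \eqref{eq:sumg} bounds the second.
\end{proof}

\begin{lemma}[Control of drain]
$\sum_f\E\eta_f\le\sigma B+O(\sqrt k)$.
\end{lemma}

\begin{proof}
Let $j=j(f)$ and let $\cF$ consist of the first $f-1$ free blocks. By \eqref{eq:drain},
\[
\tilde d_f-d_j=-\beta(1-\lambda)+\sigma s_{j+1}(\bar\pi-q)+\frac\sigma m\big(q(j-1)-N_j(i)\big).
\]
Lemma~\ref{lem:count} gives $\bar\pi-q\le O(1/F)$. Each block that is not free adds at most 1 to $q(j-1)-N_j(i)$, so
\[
q(j-1)-N_j(i)\le B+(f-1)(q-\pi(\lambda))+\big|(f-1)\pi(\lambda)-N_\cF(i)\big|.
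\]
By \eqref{eq:slope}, $q-\pi(\lambda)\le\beta(1-\lambda)$, so the contribution of the middle term is absorbed by $-\beta(1-\lambda)$. The last term has mean $O(\sqrt f)$ by Lemma~\ref{lem:count}. Thus $\E\eta_f\le\sigma(B+O(\sqrt f))/m+O(1/F)$. Now sum over $f\le F\le m$.
\end{proof}

\begin{lemma}[Control of low items]
$\sum_f\E x_f=O(\sqrt{k/\sigma})$.
\end{lemma}

\begin{proof}
By \eqref{eq:sumg} it suffices to show $\E x_f=O(1/g_f+1/F)$. If $g_f\le1$, this follows from $\E x_f\le1$. So assume $g_f>1$, which forces $f\ge2$. Let $j$ and $\cF$ be as in the previous proof, and condition on $I_t=i'$ for a time $t$ in block $j$ and an item $i'\le i$. Since $s_j\ge(F+1-f)/m$,
\[
h_j(i')-y_j=\sigma s_j\big(N_j(i)-N_j(i')\big)\ge\frac{g_f^2}f\big(N_\cF(i)-N_\cF(i')\big).
\]
So $i'$ is low only if $N_\cF(i)-N_\cF(i')<4f/g_f$.

Let $z=\lambda-r_{i'}$ and let $C\ge24$ be a large constant. If $z\ge C/g_f$, then by \eqref{eq:gap} and $f/g_f\ge1$ the mean of this difference exceeds $4f/g_f$ by at least $fz/24$. Chebyshev's inequality bounds the probability of being low by $24^2/(fz^2)$. As $f\ge g_f^2$, for every $z$ this probability is at most $\phi(z):=\min\{1,C^2/(g_fz)^2\}$. Using $Lw_{i'}/n'=\beta(r_{i'}-r_{i'-1})$,
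\[
\E x_f\le\beta\sum_{i'\le i}(r_{i'}-r_{i'-1})\,\phi(\lambda-r_{i'})\le\frac2F+\int_0^\infty\phi(z)\,\mathrm dz=\frac2F+\frac{2C}{g_f}.\qedhere
\]
\end{proof}

\section{Lower bounding the size obtained from short prefixes}\label{sec:light}

An additive error is useless when a few items carry most of the value. For such items we show that the effect of a burst wears off after a constant number of blocks on average, unless we have already been paid for it.

\begin{theorem}[Multiplicative bound]\label{thm:light}
If $\lambda\le\frac18$, then $\E A_i\ge\beta\lambda\big(F-O(\Gamma+\sqrt{k/\sigma})\big)$.
\end{theorem}

Let $i^\circ$ be the last item of rank at most $\frac14$, and call the items $1,\dots,i^\circ$ \emph{medium}; they include the good random-order items. Let $T=\lceil\sqrt{k/\sigma}\rceil$, let $\cF$ consist of the first $T$ free blocks, and call the other free blocks \emph{late}. Let $\mathcal E$ be the event that
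\[
i^\circ=n'\quad\text{or}\quad N_\cF(i^\circ)-N_\cF(i)\ge T/100 .
\]
If $i^\circ<n'$, then $r_{i^\circ}-\lambda\ge\frac18-\frac2F$, and by \eqref{eq:gap} this difference has mean at least $T/50$. So for every time $t$ in a late block, Chebyshev's inequality gives
\begin{equation}\label{eq:E}
\Pr(\text{not }\mathcal E\mid I_t)=O(1/T).
\end{equation}

For a late block $j$, let $M_j$ be the size of its medium items and let $p_j=\sigma s_jT/100$. For all other blocks let $M_j=p_j=0$. On $\mathcal E$, every item in a late block $j$ that is not medium has height at most $y_j-p_j$. Define
\[
Y_j=\max_{1\le u\le j}\Big\{-p_u+\sum_{v=u}^jM_v-\frac{3\beta}4(j-u)\Big\}.
\]
Equivalently, $Y_0=0$ and $Y_j=\max\{Y_{j-1}-\frac{3\beta}4,-p_j\}+M_j$.

\begin{lemma}\label{lem:path2}
In every scenario in $\mathcal E$, \ $A_i\ge\sum_{j\text{ late}}G_j\ones(Y_j\le-1)$.
\end{lemma}

\begin{proof}
Let $c_j=G_j\ones(Y_j\le-1)$ for late $j$ and $c_j=0$ otherwise. Put $K_j=\sum_{v\le j}(a_v-c_v)$. We show by induction that $K_j\ge\max\{0,Z_j^+-1-Y_j\}$.

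The hypothesis for $j-1$ and \eqref{eq:drainbd} give $Z_j\le K_{j-1}+1+Y_{j-1}-\frac{3\beta}4$ and $K_{j-1}\ge0$; both also hold for $j=1$. Thus
\[
\max\{Z_j,1-p_j\}\le K_{j-1}+1+Y_j-M_j .
\]
Apply Lemma~\ref{lem:block}(b) with $p=p_j$, taking $b=M_j-G_j$ if $j$ is late and $b=0$ otherwise. In both cases $b\le M_j-c_j$, so $Z_j^+\le K_j+1+Y_j$.

If $a_j\ge c_j$, then $K_j\ge K_{j-1}\ge0$. Otherwise $Y_j\le-1$ and some good item was rejected. Then $Z_j^+>0$ by Lemma~\ref{lem:block}(a), and $K_j>-1-Y_j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
Condition on $I_t$ for a time $t$ in a late block $j$. At any other free time, the expected size of a medium item is at most $\frac{n'}{n'-1}\cdot\frac\beta{4L}$. Since $\frac{n'}{n'-1}\cdot\frac{e-1}4\le\frac12$, Lemma~\ref{lem:na} gives
\begin{equation}\label{eq:mgf}
\E\Big[\exp\Big(\sum_{v=u}^jM_v\Big)\ \Big|\ I_t\Big]\le e\cdot e^{\beta(j-u+1)/2}.
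\end{equation}
By Markov's inequality and $\beta>\frac12$,
\[
\Pr(Y_j>-1\mid I_t)\le e\,\E[e^{Y_j}\mid I_t]\le P_j:=e^{5/2}\sum_{u\le j}e^{-p_u-(j-u)/8}.
\]
Sum this over late $j$. The terms with $u$ late contribute
\[
O\Big(\sum_{u\le m}e^{-\sigma T(m+1-u)/(100m)}\Big)=O\Big(\frac m{\sigma T}\Big)=O(\sqrt{k/\sigma}).
\]
The blocks that are not late form at most $\Gamma+1$ runs of consecutive blocks. Each run contributes $O(1)$, because $j$ must lie beyond its end. So $\sum_{j\text{ late}}P_j=O(\Gamma+\sqrt{k/\sigma})$.

Now write $G_j$ as a sum over the times $t$ in block $j$, and condition on $I_t$ in each term. Lemma~\ref{lem:path2} and \eqref{eq:E} give
\[
\E A_i\ge\sum_{j\text{ late}}\beta\lambda\big(1-O(1/T)-P_j\big)\ge\beta\lambda\big(F-T-O(F/T)-O(\Gamma+\sqrt{k/\sigma})\big).
\]
Both $T$ and $F/T$ are $O(\sqrt{k/\sigma})$, which proves the theorem.
\end{proof}

\section{Wrapping up: finishing the proof of Theorem~\ref{thm:main}}\label{sec:wrap}

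By \eqref{eq:free}, $\beta F\ge(1-\e)k-O(\Delta)$ and $\sigma B=O(\Delta)$. We claim that for every $i$,
\[
\E A_i\ge\min\{1,r_i\}\big((1-\e)k-O(\Delta)\big).
\]
\begin{itemize}
\item For $r_i\le\frac18$ this follows from Theorem~\ref{thm:light}.
\item For $\frac18<r_i\le1$ it follows from Theorem~\ref{thm:heavy}.
\item For $r_i>1$, let $i^*$ be the last item of rank at most 1. Then $A_i\ge A_{i^*}$ and $r_{i^*}\ge1-2/F$, so Theorem~\ref{thm:heavy} applies again.
\end{itemize}
Since $n'\le n$, we have $\sum_{i'\le i}w_{i'}\le kr_i$, and Theorem~\ref{thm:size} follows.

Set $\rho_{n'+1}=0$. The algorithm's value is at least $\sum_i(\rho_i-\rho_{i+1})A_i$. The fractional optimum is greedy, so
\[
\OPT=\sum_i(\rho_i-\rho_{i+1})\min\Big\{k,\sum_{i'\le i}w_{i'}\Big\}.
\]
Comparing the two sums term by term proves Theorem~\ref{thm:main}.\qed

\section{Impossibility results}\label{sec:lower}

In this section all sizes are 1, and we fix a $(1-\delta)$-competitive algorithm. An algorithm that does well on many equal items has little capacity left near the end. We hide a single valuable item there, using the increasing sequences of~\cite{BGSZ}.

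\begin{lemma}\label{lem:hide}
Let $1\le r\le u\le n$ and $r\le n-k$, and let $U$ be the set of the last $u$ time steps. Suppose every $r$-subset of $U$ can be covered by $\Gamma$ windows. Then
\[
\delta\ge\frac{u-r+1}{n-r+1}\Big(1-\frac kr\min\Big\{1,\delta+\frac un\Big\}\Big).
\]
\end{lemma}

\begin{proof}
We use three random instances. In the first, $Adv$ is a uniform $r$-subset $J$ of $U$ and its items have value 0. Among the random-order items, $k$ have value 1 and the rest have value 0. In expectation at most $ku/n$ items of value 1 arrive in $U$. So the expected capacity $\bar k$ left at the start of $U$ satisfies $\bar k\le k\min\{1,\delta+u/n\}$.

Fix large integers $M$ and $D$. The second instance is the same, except that the times in $J$ carry the values $M^z,M^{z+1},\dots,M^{z+r-1}$ in this order, with $z$ uniform in $\{r,\dots,r+D-1\}$. Nothing changes before $U$. Hence the item at a uniformly random time of $J$ is accepted with probability at most $\bar k/r$.

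In the third instance, $Adv$ is a uniform $(r-1)$-subset of $U$. The random-order items are $k$ items of value 1, one \emph{special} item of value $M^z$ with $z$ as above, and items of value 0. If the special item arrives at a time $t^*\in U$ and $s$ adversarial times precede it, those times carry the values $M^{z-s},\dots,M^{z-1}$. All other adversarial items have value 0.

The event $t^*\in U$ has probability $\frac{u-r+1}{n-r+1}$. Conditioned on it, $J=Adv\cup\{t^*\}$ is a uniform $r$-subset of $U$ and $t^*$ is uniform in $J$. Up to time $t^*$ the input is that of the second instance with $z-s$ in place of $z$. This shift changes the distribution by at most $r/D$ in total variation. So the special item is then accepted with probability at most $\bar k/r+r/D$.

All other accepted items are worth at most $kM^{z-1}$ together, while $\OPT\ge M^z$. Therefore
\[
\delta\ge\frac{u-r+1}{n-r+1}\Big(1-\frac{\bar k}r-\frac rD\Big)-\frac kM .
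\]
Let $M,D\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Let $\gamma=\sqrt{k/n}\le\frac14$, $u=\Gamma\ell=\e n$ and $r=\lceil\gamma u\rceil$. Then $U$ consists of $\Gamma$ windows. If $\delta\le\e$, Lemma~\ref{lem:hide} gives $\delta\ge(1-\gamma)\e\,(1-2k\e/r)\ge(1-\gamma)(1-2\gamma)\e\ge(1-3\gamma)\e$.

(b) Let $r=\min\{\Gamma,k\}$ and $u=\lfloor rn/(4k)\rfloor$. Any $r$ times are covered by $\Gamma$ windows, and $n\ge16k$ gives $u-r+1\ge3rn/(16k)$. If $\delta\le r/(4k)$, the lemma gives $\delta\ge3r/(32k)\ge r/(11k)$. For the second claim take $u=n$ and $r=\min\{\Gamma,n-k\}\ge\Gamma/2$, which gives $\delta\ge1-k/r$.

(c) We include a proof to cover all $n\ge16k$. By (b) we may assume that $k$ is large. Take $Adv=\emptyset$ and independent values equal to 2 with probability $k/n$, to 1 with probability $\sqrt k/n$, and to 0 otherwise. This is a mixture of random-order instances, each with $\OPT\le2k$.

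With probability at least $\frac12$, the first half of the sequence has a number of 2's within $2\sqrt k$ of its mean and a number $P\in[\sqrt k/4,\sqrt k]$ of 1's. Condition on such a first half, and on the number $x$ of 1's accepted in it. By the Berry--Esseen theorem, each of the following has probability $\Omega(1)$.
\begin{itemize}
\item The number of 2's in the second half exceeds its mean by at least $2\sqrt k$. Then there are at least $k$ items of value 2, and the algorithm loses at least $x$.
\item That number is at least $4\sqrt k$ below its mean, and the second half has at most $\sqrt k$ items of value 1. Then all items of positive value fit, and the algorithm loses at least $P-x$.
\end{itemize}
The expected loss is thus $\Omega(\sqrt k)$.
\end{proof}

\section{Conclusions}

Up to constant factors, a bursty adversary costs the fraction of time it occupies plus $1/k$ per burst, and the first cost has leading constant 1. We have not determined the lower-order terms. In particular, we do not know whether the term $(\e/k)^{1/3}$ in \eqref{eq:tuned} can be removed. It arises because a long run of increasing but worthless items can use up an overdraft of order $\sigma\e k$. The extension to packing LPs, raised in~\cite{KM}, also remains open, since our heights rely on a total order of the items.

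\appendix

\section{Required inequalities}\label{app:ineq}

A family of random variables is \emph{negatively associated} (NA) if $\E[\phi\psi]\le\E\phi\,\E\psi$ whenever $\phi$ and $\psi$ are non-decreasing functions of disjoint subfamilies. We use the following standard facts~\cite{JP,DR}.

\begin{lemma}\label{lem:na}
Independent variables are NA, and so is a uniformly random permutation of a fixed list of numbers. A union of independent NA families is NA. Non-decreasing functions of disjoint parts of an NA family are NA.

If $X_1,\dots,X_f\in[0,1]$ are NA and their sum $X$ has mean $\mu$, then
\[
\Var X\le\sum_v\Var X_v,\qquad \E e^X\le e^{(e-1)\mu},\qquad \Pr(|X-\mu|\ge z)\le2e^{-2z^2/f}.
\]
\end{lemma}

In particular, for each fixed $i$ the variables $W_t\ones(I_t\le i)$ and $-U_t$, for $t\in RO$, form an NA family. This remains true after conditioning on one of the $I_t$.

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}

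A free block has a witness at least as good as $i$ exactly when $U_t\le W_t\ones(I_t\le i)$ for one of its times $t$. These indicators are non-decreasing functions of disjoint parts of the family above, so they are NA.

It remains to compute their mean. The numbers $W_t\ones(I_t\le i)$ in the block are draws $\alpha_1,\dots,\alpha_L$ without replacement from a list of $n''\in\{n'-1,n'\}$ numbers in $[0,1]$. Let $\bar\alpha$ be the average of the list. Then $|\bar\alpha-r_ik/n|\le1/(n'-1)$. Since $n'\ge FL$, it follows that $L\bar\alpha\le3$ and
\[
\big|(1-\bar\alpha)^L-(1-\pi(r_i))\big|\le L/(n'-1)=O(1/F).
\]
Let $\Pi_s=\E\prod_{u\le s}(1-\alpha_u)$, so that the indicator has mean $1-\Pi_L$. We have
\[
\E[\alpha_{s+1}\mid\alpha_1,\dots,\alpha_s]=\bar\alpha-\frac1{n''-s}\sum_{u\le s}(\alpha_u-\bar\alpha).
\]
Hence $|\Pi_{s+1}-(1-\bar\alpha)\Pi_s|\le2L\bar\alpha/(n''-L)$ for $s<L$. Adding these errors gives $|\Pi_L-(1-\bar\alpha)^L|\le6L/(n''-L)=O(1/F)$.\qed

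\section{Proof of Theorem~\ref{thm:ro}}

Let $\Delta'=\e k+\Gamma\ln k+\sqrt k$. We may assume that $k/\Delta'$ exceeds a large constant. Take $\sigma=\frac18$, and split the blocks into consecutive \emph{groups} of $\kappa=\lceil\ln k\rceil$ blocks. If $n\ge4k$, modify the algorithm so that it \emph{vetoes} (rejects) an item $x$ in block $j$ when
\begin{enumerate}
\item[(V1)] $N_j(x)>\pi(3/2)(j-1)$, or
\item[(V2)] accepting $x$ would bring the size accepted in the current group above $10\kappa$.
\end{enumerate}
Witnesses are chosen as before. If $n<4k$ we use no vetoes, as a group then has at most $3\kappa$ items. In both cases at most $10\kappa$ is accepted per group.

Let $j_0=C(B+\sqrt k)$ for a large constant $C$. From now on, call a block free only if all blocks in its group were free and have index above $j_0$. By \eqref{eq:free}, the other blocks number $O(\Delta')$ and form at most $\Gamma+1$ runs, and the size accepted in them is $O(\Delta')$. We use Sections~\ref{sec:heights}--\ref{sec:light} with these free blocks. Let $A_i'=\sum_{j\text{ free}}a_j$, which counts only random-order items.

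\paragraph{Vetoes are rare.}
Let $\mathcal V$ be the event that no item of rank at most 1 is vetoed in a free block. We claim that $\mathcal V$ fails with probability $O(1/k)$, even conditioned on one $I_t$.

Assume $n\ge4k$, so that $\pi'\ge\frac1{32}$ on $[0,2]$. Let $i_1$ and $i_2$ be the last items of rank at most 1 and at most 2. For $j>j_0$, all but $O(j/C)$ of the earlier blocks were originally free and avoid $t$. By Lemmas~\ref{lem:count} and~\ref{lem:na}, except with probability $\sum_{j>j_0}e^{-\Omega(j)}=O(1/k)$, for all $j>j_0$ we have $N_j(i_1)\le\pi(3/2)(j-1)$ and, if $i_2<n'$, also $N_j(i_2)>\pi(3/2)(j-1)$. Then in free blocks all items of rank at most 1 pass (V1), and no item of rank above 2 does.

The items of rank at most 2 in a free group have expected size at most $4\kappa$. By Lemma~\ref{lem:na}, their size exceeds $10\kappa$ with probability at most $k^{-3}$. A union bound over the groups proves the claim.

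\paragraph{Long prefixes.}
Vetoes do not affect Lemma~\ref{lem:block}(b). Part (a) is used only for good items in free blocks, where it holds on $\mathcal V$. So Lemma~\ref{lem:path} holds on $\mathcal V$. In every scenario $\sum_fc_f\le k$. Hence for $r_i\le1$ we get $\E A_i\ge\beta r_iF-O(\Delta')$, and therefore $\E A_i'\ge\beta r_iF-O(\Delta')$.

\paragraph{Short prefixes.}
Let $r_i\le\frac18$, and round $T$ up to a multiple of $\kappa$, so that each group is entirely late or has no late block. Put $R_v=10\kappa$ if $v$ is the last block of a group that is not late, and $R_v=0$ otherwise. Then $\sum_vR_v=O(\Delta')$.

On $\mathcal E$, Lemma~\ref{lem:block}(b) gives $Z_j^+\le\max\{Z_j,1-p_j\}+M_j$ for late $j$. In other blocks the excess grows by the size accepted. Unrolling this with \eqref{eq:drainbd}, for late $j$,
\[
Z_j^+\le1+\max_{u\le j}\Big\{-p_u+\sum_{v=u}^j(M_v+R_v)-\frac{3\beta}4(j-u)\Big\}.
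\]
Call $j$ \emph{crowded} if $\sum_{v=u}^jR_v>(j-u+1)/16$ for some $u\le j$. Choosing such intervals $[u,j]$ greedily from the right covers all crowded blocks by disjoint intervals. So there are at most $16\sum_vR_v=O(\Delta')$ crowded blocks.

If $j$ is late and not crowded and $t$ lies in block $j$, then \eqref{eq:mgf} gives
\[
\Pr(\mathcal E\text{ and }Z_j^+>0\mid I_t)=O\Big(\sum_{u\le j}e^{-p_u-(j-u)/16}\Big).
\]
As in Section~\ref{sec:light}, these bounds sum to $O(\Delta')$. When $\mathcal V$ holds and $Z_j^+\le0$, every good item of block $j$ is accepted. Together with \eqref{eq:E}, this yields $\E A_i'\ge\beta r_i(F-O(\Delta'))$.

Since $\beta F\ge k-O(\Delta')$, the argument of Section~\ref{sec:wrap} with $A_i'$ in place of $A_i$ proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:const}}

Let $\alpha=(1-\e_0)/2$. By Theorem~\ref{thm:main}, there are constants $\sigma$ and $C'\ge1$ such that the algorithm run with capacity $C'k$ is $\alpha$-competitive against the optimum $\mathrm{OPT}'\ge\OPT$ for that capacity. Simulate this algorithm. Whenever it accepts an item, toss a fresh coin and keep the item with probability $p=\alpha/(4C')$. Stop for good once the size kept exceeds $k-1$. The solution is feasible, and by Markov's inequality we stop with probability at most $pC'k/(k-1)\le\alpha/2$.

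For the analysis, let the adversary send only items of value 0 after we stop. This does not change our value, and the simulation still sees a $(\Gamma,\e)$-bursty instance. After the stop it gains at most $\mathrm{OPT}'$. So its expected value up to the stop is at least $(\alpha/2)\,\mathrm{OPT}'$, and we keep a $p$ fraction of that in expectation. Take $c=p\alpha/2$.\qed

\end{document}
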